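\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\Re{\operatorname{Re}}
\def\dist{\operatorname{dist}}

\begin{document}

\centerline{\bf A LEFSCHETZ THEOREM FOR ALL LEAVES OF}
\centerline{\bf CLOSED HOLOMORPHIC 1-FORMS ON STEIN MANIFOLDS}
\vskip 12mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A complex manifold is \emph{Stein} if it can be realized as a closed complex submanifold of some $\C^N$. Throughout the paper $X$ is a connected Stein manifold of dimension $n\ge2$, and $\wt X$ is its universal covering.

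Forstneri\v c \cite{For} proved that $X$ carries a holomorphic function without critical points. Majcen \cite{Maj} found a closed holomorphic 1-form without zeros in each class of $H^1(X,\C)$. Such a form $\omega$ defines a nonsingular foliation, whose leaves are covered by the components of the level sets of a primitive $f\colon\wt X\to\C$. These two theorems give no information on the level sets, which may be empty or have infinitely many components. By contrast, a general hyperplane section of an affine algebraic manifold has the same homotopy groups as the manifold in degrees below $n-1$ (see \cite{GM}). We show that on every Stein manifold this can be achieved for all level sets at once, with no critical points and no exceptional values.

We say that $\omega$ has the \emph{Lefschetz property} if the pair $(\wt X,f^{-1}(c))$ is $(n-1)$-connected for every $c\in\C$. In particular, every level set is then nonempty and connected.

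\begin{theorem}\label{main}
Every class in $H^1(X,\C)$ contains a closed holomorphic 1-form which has no zeros and has the Lefschetz property.
\end{theorem}

The number $n-1$ cannot be increased (Section \ref{examples}). For the zero class we obtain a noncritical holomorphic function from $X$ onto $\C$ with connected fibres. In Section \ref{indep} we extend this to submersions onto $\C^q$ for all $q<n$. Theorem \ref{main} follows from Majcen's theorem and the next statement.

\begin{theorem}\label{generic}
The closed holomorphic 1-forms without zeros in a given class form a Baire space in the compact-open topology, and those with the Lefschetz property form a residual subset.
\end{theorem}

For the foliation this means the following.

\begin{corollary}\label{leaves}
Let $\omega$ be as in Theorem \ref{main}, and let $\Gamma\subset\C$ be its group of periods. The leaf space of $\ker\omega$ is $\C/\Gamma$. For every leaf $L$, the image of $\pi_1(L)$ in $\pi_1(X)$ is the kernel of the period homomorphism, and $\pi_k(L)\cong\pi_k(X)$ for $2\le k\le n-2$. If $\Gamma$ is dense, then every leaf is dense. In particular, if $b_1(X)\ge3$, then $X$ has a nonsingular holomorphic hypersurface foliation with all leaves dense.
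\end{corollary}

Simpson \cite{Sim} proved Lefschetz theorems for the leaves of holomorphic 1-forms on projective manifolds. Giroux and Pardon \cite{GP} constructed Lefschetz fibrations on Stein domains after a deformation. Both works allow critical points. For fibrations defined by closed real 1-forms see \cite{Tis} and \cite{Lat}. Our method does not produce locally trivial fibrations. It also gives no growth estimates, so it does not answer the question of Forstneri\v c and Ohsawa \cite{FO} on noncritical functions of finite order.

To kill a relative homotopy class in one fibre we attach a totally real disc along an isotropic sphere, following Eliashberg \cite{Eli}. Approximation near such a disc controls only an unspecified neighborhood of one value $c$, so repeating this step would not reach all values. The new step is to stretch the primitive along a thin neck in front of the disc. Then all fibres over a ball whose radius was fixed beforehand run through the neighborhood of the disc. The Reeb flows of the fibres provide room for enough disjoint necks.

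\section{Proof of the main theorems}

With Section \ref{indep} in mind we work with $q$-tuples of forms, where $1\le q<n$, and put $m=n-q$. A \emph{coframe} is a continuous $\C^q$-valued $(1,0)$-form of rank $q$ at every point. Fix a class in $H^1(X,\C^q)$ and let $\cS$ be the space of closed holomorphic coframes in it. \emph{We assume that $q=1$ or that the class is zero.} The primitive $f\colon\wt X\to\C^q$ of $\omega\in\cS$ is normalized to vanish at a base point, and $F_c=f^{-1}(c)$. Objects on $X$ and their pullbacks to $\wt X$ are denoted by the same letters.

We use the following approximation theorem.

\begin{theorem}[Theorem 2.5 in \cite{For}, Theorem 2 in \cite{Maj}]\label{runge}
Let $\omega\in\cS$, let $Q\subset X$ be compact, connected and $\cO(X)$-convex, and let $h$ be a holomorphic $\C^q$-valued map near $Q$. Assume that over $Q$ the form $\omega+dh$ is a coframe, homotopic to $\omega$ through coframes. Then $h$ is a uniform limit, on a neighborhood of $Q$, of maps $h'\in\cO(X)^q$ with $\omega+dh'\in\cS$.
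\end{theorem}

The first reference covers the zero class; the homotopy serves to extend $\omega+dh$ to a coframe on $X$. The second covers $q=1$. Both are applied to a slightly larger $\cO(X)$-convex set.

We also need two facts about \emph{isotropic} submanifolds of a contact manifold $(M,\xi=\ker\alpha)$, that is, submanifolds tangent to $\xi$. Here $\xi$ carries a compatible complex structure.

\begin{enumerate}
\item[(G)] Let $P$ be a closed manifold. Every injective complex bundle map $TP\otimes\C\to\xi$ is homotopic through such maps to the complexified differential of an isotropic immersion. This holds relative to any closed set near which the map is already such a differential. A generic isotropic immersion is an embedding. (This is Gromov's h-principle; see \cite[\S16.1]{EM} and \cite[Chapter 7]{CE}.)
\item[(A)] If $\alpha$ is real analytic, an isotropic embedding of a sphere can be approximated by real analytic isotropic embeddings. If its restriction to the equator is real analytic, this restriction can be kept.
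\end{enumerate}

For (A), first approximate by a real analytic embedding with image $\Sigma$. In the relative case keep the values on the equator and keep the normal derivative there in $\xi$. Let $\beta$ be the pullback of $\alpha|_{T\Sigma}$ by the nearest point retraction onto $\Sigma$. This form is small and real analytic, and $\Sigma$ is isotropic for $\alpha-\beta$. Gray's isotopy for the forms $\alpha-t\beta$ is real analytic and makes $\Sigma$ isotropic for $\alpha$. In the relative case it fixes the equator, since $\beta$ vanishes there.

A \emph{disc} is a continuous map $\sigma\colon D^k\to\wt X$ of the closed real $k$-ball, where $1\le k\le m$. It is \emph{admissible} with value $c$ if $\sigma(bD^k)\subset F_c$. It is \emph{compressible} if, moreover, it is homotopic relative to its boundary to a disc in $F_c$. It is equivalent to let the boundary move in $F_c$ during the homotopy.

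Fix a compact set in $\wt X$ and let $f'$ be holomorphic and close to $f$ near it. By the implicit function theorem, a point $x$ of this set with $|f'(x)-c|$ small can be moved into $\{f'=c\}$ by a distance $O(|f'(x)-c|)$, continuously in all data. We call this \emph{projecting into the fibre}.

The main step of the proof is the following.

\begin{proposition}\label{dense}
Let $\omega\in\cS$, let $K\subset X$ be compact, let $\cM$ be a compact family of discs, and let $R>0$. Then $\omega$ is a uniform limit on $K$ of forms in $\cS$ for which every admissible disc in $\cM$ is compressible, and whose primitives take all values $|c|\le R$.
\end{proposition}

We may assume that $\cM$ contains a constant 1-disc. We may also assume that $K$ is connected and contains the projections of the base point and of all discs in $\cM$.

\subsection{Two lemmas on holomorphic functions}

Write $\rho(z)=|z|^2$ on $\C^N$. The first lemma is a version of the classical construction of peak functions for isotropic submanifolds (compare \cite{BS}).

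\begin{lemma}\label{peak}
Let $S$ be a closed real analytic isotropic submanifold of the unit sphere. On a neighborhood of $S$ there are a holomorphic retraction $s$ onto the complexification $S^\C$ and a holomorphic function $\phi$ such that $\phi=0$ and $d\phi=\partial\rho$ at the points of $S$, and
\begin{equation}\label{est}
\Re\phi(z)\le\tfrac12(\rho(z)-1)-\tfrac14\dist(z,S)^2 .
\end{equation}
The size of the neighborhood and the bounds on $\phi$ are uniform in compact real analytic families of such submanifolds.
\end{lemma}

\begin{proof}
Let $s\mapsto s^*$ be the holomorphic extension to $S^\C$ of the map $s\mapsto\bar s$ on $S$, and put $H(z,s)=\sum z_ls_l^*-1$. Choose coordinates $t$ on $S$ centered at $s_0$ for which the vectors $e_i=\partial s/\partial t_i(0)$ are orthonormal. Differentiating the isotropy condition $\langle s,ds\rangle=0$ gives
$$H(z,s(t))=\langle z,s_0\rangle-1+\sum t_i\langle z-s_0,e_i\rangle-\tfrac12\sum t_i^2+O\big(|t|^3+|z-s_0||t|^2\big).$$
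So $H(z,\cdot)$ has a unique nearby critical point $s(z)$. It is holomorphic in $z$ and equals $z$ on $S$. The function $\phi(z)=H(z,s(z))$ satisfies
$$\phi(z)=\langle z,s_0\rangle-1+\tfrac12\sum\langle z-s_0,e_i\rangle^2+O(|z-s_0|^3).$$
If $s_0$ is the point of $S$ nearest to $z$, the numbers $\langle z-s_0,e_i\rangle$ are imaginary. Since $2\Re\langle z,s_0\rangle-2=\rho(z)-1-|z-s_0|^2$, we obtain (\ref{est}).
\end{proof}

The second lemma replaces cut-off functions.

\begin{lemma}\label{cut}
Let open sets $\Omega^-,\Omega^0,\Omega^+$ cover a compact $\cO(X)$-convex set $W$, with $\Omega^-\cap\Omega^+=\emptyset$, and let $\phi\in\cO(\Omega^0)$. Let $E\subset\C$ be a compact set with connected complement which contains $\phi(\Omega^0\cap\Omega^\pm)$. Let $\chi$ be continuous on $E$ and holomorphic in its interior. Assume that $\chi$ equals $0$ on $\phi(\Omega^0\cap\Omega^-)$ and a constant $\kappa$ on $\phi(\Omega^0\cap\Omega^+)$.

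For every bounded $u\in\cO(\Omega^0\cup\Omega^+)$ there are polynomials $p_\nu$, converging to $\chi$ uniformly on $E$, and functions $h_\nu\in\cO(X)$ such that
$$h_\nu\to0\ \text{on }\Omega^-,\qquad h_\nu-p_\nu(\phi)u\to0\ \text{on }\Omega^0,\qquad h_\nu\to\kappa u\ \text{on }\Omega^+,$$
uniformly within a fixed neighborhood of $W$. Moreover, the set
$$Q=W\setminus\{z\in\Omega^0\colon\phi(z)\notin E\}$$
is $\cO(X)$-convex.
\end{lemma}

\begin{proof}
Mergelyan's theorem gives $p_\nu$. Patch the functions $0$, $p_\nu(\phi)u$ and $\kappa u$ with a fixed partition of unity. Their differences tend to zero on the overlaps, so $\bar\partial$ of the patched function tends to zero uniformly near $W$. Correct it by solving the $\bar\partial$-equation on a fixed strongly pseudoconvex neighborhood of $W$, and apply the Oka--Weil theorem.

For $x\in W\setminus Q$, apply this to $E\cup\{\phi(x)\}$ with $u=1$, $\chi|_E=0$ and $\chi(\phi(x))=1$. For large $\nu$ the function $h_\nu$ separates $x$ from $Q$.
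\end{proof}

\subsection{The boundary spheres}

We first embed $X$ properly in $\C^N$ so that \emph{$\rho$ has only isolated critical points on every leaf of $\ker\omega$}. To do so, start with any proper embedding and compose it with a basis of the polynomials of degree at most $r$. The resulting functions $\rho$ fill an open set in the space of real polynomials of bidegree at most $(r,r)$. This space maps onto the leafwise $r$-jets at each point. The $r$-jets of germs with a nonisolated critical point lie in an algebraic set whose codimension tends to infinity with $r$ \cite{Tou}. When this codimension exceeds $2n$, a generic basis has the required property.

After scaling, $1$ is a regular value of $\rho|_X$ and $\rho<1$ on $K$. Let $B$ be the component of $X\cap\{\rho\le1\}$ containing $K$, and let $\wt B$ be its preimage in $\wt X$. The set $B$ is $\cO(X)$-convex. Its boundary $M$ has the contact form $\alpha=d^c\rho$ and the contact structure $\xi=\ker\partial\rho$.

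Let $M_c$ be the set of points of $F_c\cap b\wt B$ at which the gradient $V$ of $\rho|_{F_c}$ is nonzero. It is a real analytic contact manifold of dimension $2m-1$, with contact form $\alpha|_{M_c}$.

A disc $\sigma$ in $\wt B$ is \emph{good}, with value $c$, if the following two conditions hold.
\begin{enumerate}
\item[(i)] The map $\sigma|_{bD^k}$ is a real analytic isotropic embedding into $M_c$, and its projection to $X$ is injective.
\item[(ii)] There is an injective complex bundle map $TD^k\otimes\C\to\sigma^*\ker\omega$ which equals $d\sigma$ on $T(bD^k)$ and takes the inward normal of $bD^k$ to $V$.
\end{enumerate}

\begin{lemma}\label{good}
Every admissible disc $\sigma\in\cM$ with value $c$ is homotopic in $\wt B$ to a good disc, in such a way that the boundary stays in $F_c\cap\{\rho<1\}$ until the last moment.
\end{lemma}

\begin{proof}
Consider a trajectory of $V$ which stays in $\wt B$ for all positive times. Its projection to $B$ accumulates at a leafwise critical point $p$. In a small flow box around $p$, the length of $V$ is bounded below on a shell along the boundaries of the plaques. Each crossing of this shell increases $\rho$ by a definite amount, so the trajectory eventually stays in one plaque. Since the box can be taken arbitrarily small, the trajectory converges to a critical point of $\rho|_{F_c}$.

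There are countably many such critical points. At each of them the Hessian has at least $m$ positive eigenvalues, because $\rho$ is strongly plurisubharmonic. By the center-stable manifold theorem \cite{Shu}, the trajectories which never leave $\wt B$ lie in a countable union of $\mathcal C^1$ submanifolds of $F_c$ of dimension at most $m$. As $(k-1)+m<2m$, a small perturbation of $\sigma|_{bD^k}$ avoids them. The flow of $V$ then carries this sphere into $M_c$.

The bundle $\sigma^*\ker\omega$ is trivial of rank $m\ge k$, so $TD^k\otimes\C$ injects into it. Since $k-1<2m-1$, we can deform the injection so that it takes the inward normal to $V$. Projecting along $V$, we can also make it take $T(bD^k)$ into $\xi\cap\ker\omega$. Now apply (G) and (A) in $M_c$. General position makes the sphere disjoint from its translates under deck transformations. Finally, push the intermediate spheres slightly down along $-V$.
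\end{proof}

We identify a thin tube around the boundary sphere of a good disc with its projection to $X$. This defines a branch of $f$ on the projection. A \emph{short collar} is a homotopy between uniformly close spheres along short paths.

\begin{lemma}\label{necks}
There are arbitrarily small $\delta,\eta>0$ and finitely many good discs $\sigma_j$, with values $c_j$, whose boundary spheres $S_j$ have pairwise disjoint open tubes $T_j\subset X$ with the following properties. Here $\phi_j$ is the function given by Lemma \ref{peak} for $S_j$.
\begin{enumerate}
\item[(a)] The map $(f,\phi_j)$ is a submersion on $T_j$, the estimate {\rm(\ref{est})} holds there, and the set $B\cap T_j\cap\{\Re\phi_j\ge-3\eta\}$ is compact.
\item[(b)] There is a continuous family of maps $\Psi_j(c,w)\colon S_j\to T_j$, for $|c-c_j|\le\delta$ and $w\in[-4\eta,0]$. These maps are close to the inclusion $\Psi_j(c_j,0)$, and on the image of $\Psi_j(c,w)$ we have
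$$f=c,\qquad\phi_j=w,\qquad|\rho-1-2w|<\eta .$$
The image of $\Psi_j(c_j,w)$ lies in $B$.
\item[(c)] For every admissible $\sigma\in\cM$ with value $c$ there is an index $j$ with $|c-c_j|<\delta$ and the following property. The disc $\sigma$ is homotopic to $\sigma_j$ extended by a short collar ending at $\Psi_j(c,-4\eta)$, and during the homotopy the boundary stays in $F_c\cap\wt B\cap\{\rho\le1-7\eta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{good} to an admissible disc in $\cM$ with value $c_0$, and let $S\subset M_{c_0}$ be the resulting sphere. Gray's isotopy deforms $S$ to a real analytic family of isotropic spheres in $M_c$, for $c$ in a closed ball $U$ around $c_0$. The Reeb flow of $M_c$, for times $|t|\le t_0$, then gives a family $S(c,t)$.

If $U$ and $t_0$ are small, all these spheres bound good discs, obtained by adding short collars. The homotopy of Lemma \ref{good} can be projected into nearby fibres, so it serves for all admissible discs near the given one. The admissible discs in $\cM$ form a compact set. Hence finitely many families $S^i(c,t)$, $c\in U_i$, $|t|\le t_0$, serve for all of them.

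Let $S'$ be any member of these families, with value $c'$ and function $\phi$. Since $V\ne0$ on $S'$, the map $(f,\phi)$ is a submersion near $S'$. Solve $(f,\phi)=(c,w)$ on transversals to its fibres through the points of $S'$. This gives maps $\Psi(c,w)$ such that, for real $w$,
\begin{equation}\label{ift}
|\Psi-\mathrm{id}|\le C(|c-c'|+|w|),\qquad|\rho\circ\Psi-1-2w|\le C(|c-c'|+|w|)^2 .
\end{equation}
The second inequality holds because $\rho-1-2\Re\phi$ vanishes to second order on $S'$. The constant $C$ does not depend on $S'$. Put $\eta=5C\delta^2$ and fix $L>\max\{2C,\sqrt{60C}\}$. By (\ref{est}) and (\ref{ift}), for small $\delta$ the tube of radius $L\delta$ around $S'$ has properties (a) and (b).

Choose a maximal $\delta$-separated set in each $U_i$. We claim that for small $\delta$ we can assign a time $t$ to each of these points $c$ so that the projections to $X$ of the spheres $S^i(c,t)$ have mutual distances greater than $2L\delta$.

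We assign the times one by one. Suppose that the projections of $S^i(c,t)$ and $S^{i'}(c',t')$ come within $2L\delta$ of each other. Then $S^i(c,t)$ is $O(\delta)$-close at some point to $gS^{i'}(c',t')$, where $g$ belongs to a fixed finite set of deck transformations. This forces $|c-c'-\mathrm{per}(g)|=O(\delta)$, where $\mathrm{per}(g)$ is the period of $g$. So for given $(i,c)$ the number of relevant triples $(i',c',g)$ is bounded independently of $\delta$. It suffices to show that the measure of the set of times excluded by one triple tends to zero with $\delta$, uniformly in all data.

If this fails, a passage to the limit gives isotropic spheres $S^i(c,0)$ and $S''$ in the same $M_c$ such that $S^i(c,t)$ meets $S''$ for a set of times of positive measure. Consider the compact real analytic set of pairs $(x,t)$ for which the Reeb flow takes $x\in S^i(c,0)$ into $S''$ at time $t$. Along a smooth curve in this set the pullback of $\alpha$ equals both $dt$ and $0$. Hence $t$ takes only finitely many values on the set, a contradiction. This proves the claim.

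Let $S_j$ be the spheres so chosen. Property (c), apart from the bound on $\rho$, follows from the choice of the families and of the $\delta$-separated sets. Outside small neighborhoods of the final spheres, the homotopies in question stay below a fixed level less than $1$. Inside these neighborhoods $V\ne0$, so we can push them along $-V$ down to the level $1-7\eta$. By (b), this does not move $\Psi_j(c,-4\eta)$.
\end{proof}

\subsection{Attaching discs}

\begin{lemma}\label{discs}
There are pairwise disjoint embedded discs $D_j\subset X$ with $D_j\cap B=bD_j=S_j$, and holomorphic submersions $u_j$ from neighborhoods of $D_j$ to $\C^q$, such that:
\begin{enumerate}
\item[(a)] $D_j$ is homotopic to the projection of $\sigma_j$ relative to the boundary;
\item[(b)] $u_j=0$ on $D_j$, and $du_j|_\xi$ is as close as desired to $\omega|_\xi$ along $S_j$;
\item[(c)] near $D_j$ there is a homotopy of coframes from $\omega$ to $du_j$ which is linear near $S_j$;
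\item[(d)] $B\cup\bigcup_jD_j$ is $\cO(X)$-convex.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $X$ and omit $j$ where possible. The pair $(B,M)$ is $(n-1)$-connected and $k<n$, so we may assume that $\sigma$ maps into $M$.

Identify $D^k$ with the hemisphere $\Delta=\{\gamma\ge0\}$ of $S^k$, where $\gamma$ is the height function. Let $G\subset T\Delta\oplus\R$ be the graph of $d\gamma$. Choose a section $Y$ of $T\Delta\oplus\R$ with last component $1$ which, along the equator, lies in $G$ and projects to a multiple of the inward normal. Call an injective complex bundle map
$$J\colon(T\Delta\oplus\R)\otimes\C\to TX$$
\emph{adapted} if it equals $d\sigma$ on the tangent bundle of the equator and $\Re\partial\rho(JY)>0$ along the equator.

Condition (ii), together with a vector field along $\sigma$ which is nowhere in $\ker\omega$, gives an adapted map $J_0$ with $J_0(G)\subset\ker\omega$. Since $k<2n-1$, a homotopy fixed on the equator makes $\Re\partial\rho(JY)>0$ on all of $\Delta$. Projection along $JY$ then deforms $J$, through adapted maps, so that $J(T\Delta)\subset\xi$.

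Extend $J|_{T\Delta\otimes\C}$ to $S^k$ by reflection, multiplying the image of the normal of the equator by $e^{it}$, $0\le t\le\pi$, in a collar. Near the equator, deform it to the differential of an isotropic thickening of $S$. By (G) and (A) it is homotopic to the differential of a real analytic isotropic embedding of $S^k$ in $M$ with equator $S$. Call the image $\Sigma$. By general position the spheres $\Sigma_j$ are pairwise disjoint.

Let $s$ and $\psi$ be the retraction and the function given by Lemma \ref{peak} for $\Sigma$. The map $(s,\psi)$ is a submersion on $X$ near $\Sigma$. So there is a real analytic totally real embedding $\Theta$ of $\Sigma\times(-\eps_0,\eps_0)$ into $X$ with
$$\Theta(x,0)=x,\qquad s(\Theta(x,t))=x,\qquad\psi(\Theta(x,t))=t .$$
For small $\eps_1>0$ put
$$D=\{\Theta(x,\eps_1\gamma(x))\colon x\in\Delta\}.$$
By (\ref{est}) we have $D\cap B=S$, and (a) is clear.

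The differential of $(x,t)\mapsto\Theta(x,\eps_1t)$ along the graph of $\gamma$ takes $G$ onto $TD$. By construction it is homotopic to $J_0$ through adapted maps $J$. By the covering homotopy property, we can deform $\omega$ along this homotopy through coframes $\theta$ annihilating $J(G)$. On the equator we prescribe them by $\theta|_\xi=\omega|_\xi$ and $\theta(JY)=0$; this defines a coframe because $\omega|_\xi$ has rank $q$ on $S$.

We obtain a coframe $\theta$ along $D$ which annihilates $TD$ and is homotopic to $\omega$. Along $S$ the homotopy stays in the affine space $\{\theta|_\xi=\omega|_\xi\}$, so it can be made linear there. Approximate $\theta$ by a real analytic coframe annihilating $TD$. Since $D$ is real analytic and totally real, this coframe is the differential along $D$ of a holomorphic map $u$ vanishing on $D$. This gives (b) and (c).

It remains to prove (d). Let $W$ be the component of $X\cap\{\rho\le1+\eps_2\}$ containing $B$, where $\eps_2$ is small. Take $\eps_1$ so small that $W$ contains the discs. By (\ref{est}), near $W$ the sets $\{\Re\psi_j\ge0\}$ stay away from the boundaries of fixed disjoint tubes around the $\Sigma_j$. Hence Lemma \ref{cut} applies to $\psi_j$, with $\Omega^+=\emptyset$ and with $E$ the union of a large half-disc in $\{\Re w\le0\}$ and the segment $[0,\eps_1]$.

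Let $x$ lie in the hull of $B\cup\bigcup D_j$. Let $\mu$ be a probability measure on this set which represents evaluation at $x$ on $\cO(X)$. By Lemma \ref{cut}, $\psi_j(x)\in E$ if $x$ lies in the $j$-th tube, and
\begin{equation}\label{rep}
\chi(\psi_j(x))\,v(x)=\int\chi(\psi_j)\,v\,d\mu .
\end{equation}
Here $\chi$ is any continuous function on $E$ vanishing on the half-disc, $v$ is any bounded holomorphic function on the tube, and the products are extended by zero.

Suppose first that no $\psi_j(x)$ is a positive number. Take $v=1$ and $\chi(t)=t$ on the segment. Then (\ref{rep}) shows that $\mu$ is carried by $B$, so $x\in B$.

Suppose next that $\psi_j(x)=t>0$. Taking $v=1$ and a nonnegative $\chi$ with its only maximum at $t$, we see that $\mu$ is carried by $D_j\cap\{\psi_j=t\}$. Now let $v$ run through the components of $s$ and of $s^*$, in the notation of Lemma \ref{peak}. We have $\sum s_ls_l^*=1$ identically, and $s^*=\bar s$ on $D_j$. Therefore $|\int s\,d\mu|=1$. Since $s$ maps $D_j$ injectively into the unit sphere, $\mu$ is a point mass. Thus $x\in D_j$.
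\end{proof}

\subsection{Stretching the primitive}

We now prove Proposition \ref{dense}. Take the data from Lemmas \ref{necks} and \ref{discs}, with $\eta$ so small that $B'=B\cap\{\rho\le1-6\eta\}$ is connected and contains $K$ in its interior.

For $r>0$ let $E_r$ be the intersection of a large closed disc with
$$\{\Re w\le-2r\}\cup[-2r,-r]\cup\{\Re w\ge-r\}.$$
Its complement is connected. Let $\chi_r$ be the continuous function on $E_r$ which is $0$ on the first part, affine on the segment, and $1$ on the last part.

Choose $0<\eps<\eta/6$. By (\ref{est}), the set $B\cap T_j\cap\{\Re\phi_j\ge-3\eps\}$ shrinks to $S_j$ as $\eps\to0$. We take $\eps$ so small that near this set $u_j$ is defined, the homotopy in Lemma \ref{discs}(c) is linear, and
\begin{equation}\label{sub}
\big((1-t)(f-c_j)+tu_j,\ \phi_j\big)\quad\text{is a submersion for all }t\in[0,1].
\end{equation}

For each $j$ and each $r\in\{\eta,\eps\}$, divide $B\cup\bigcup D_l$ into three compact pieces:
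\begin{align*}
Z^0&=B\cap T_j\cap\{-3r\le\Re\phi_j\le-r/2\},\\
Z^+&=\big(B\cap T_j\cap\{\Re\phi_j\ge-r/2\}\big)\cup D_j,
\end{align*}
and the closure $Z^-$ of the rest. The various slabs $Z^0$ are disjoint from each other and from the discs, and $B'\subset Z^-$ by (\ref{est}). Thin neighborhoods $\Omega^-,\Omega^0,\Omega^+$ of the three pieces satisfy the hypotheses of Lemma \ref{cut} for $\phi_j$, $E_r$ and $\chi_r$. By Lemma \ref{discs}(a), the chosen branch of $f$ extends to $\Omega^0\cup\Omega^+$.

By Lemma \ref{discs}(d) there is a compact $\cO(X)$-convex neighborhood $W$ of $B\cup\bigcup D_l$ which is covered by each of these triples. Intersect the corresponding sets $Q$ of Lemma \ref{cut}, and from now on let $Q$ denote the component of the intersection which contains $B'$. It is $\cO(X)$-convex.

Let $\Lambda>1$ be a large number, to be fixed below. For each $j$ apply Lemma \ref{cut} componentwise twice:
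$$\text{with } r=\eta,\ u=(\Lambda-1)(f-c_j),\qquad\text{and with } r=\eps,\ u=\Lambda(u_j-f+c_j).$$
Let $h_\nu\in\cO(X)^q$ be the sum of all the resulting maps, and put $g_\nu=f+h_\nu$. Then $g_\nu\to f$ near $B'$, and $g_\nu\to c_j+\Lambda u_j$ on a neighborhood of $D_j$ which does not depend on $\Lambda$. On the part of $Q$ near $B\cap T_j$ the limit is
\begin{equation}\label{model}
g=c_j+\lambda(\phi_j)\Big[\big(1-\chi_\eps(\phi_j)\big)(f-c_j)+\chi_\eps(\phi_j)u_j\Big],
\qquad\lambda=1+(\Lambda-1)\chi_\eta .
\end{equation}
Away from the slabs the convergence holds on open sets. In the slabs it holds on the complex hypersurfaces $\{\phi_j=w\}$, uniformly for $w\in E_r$, and hence also for the derivatives tangent to them.

On these hypersurfaces $g$ is a submersion, by Lemma \ref{necks}(a), (\ref{sub}) and $\lambda\ge1$. So for large $\nu$ the form $\omega+dh_\nu$ is a coframe on $Q$. For the same reason it is linearly homotopic, through coframes, to the coframe
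$$\lambda(\phi_j)\big[(1-\chi_\eps(\phi_j))\,\omega+\chi_\eps(\phi_j)\,du_j\big],$$
extended by $\Lambda\,du_j$ near $D_j$ and by $\omega$ elsewhere. By Lemma \ref{discs}(c), this coframe is homotopic to $\omega$. Thus Theorem \ref{runge} applies to $h_\nu$ on $Q$.

For $|c-c_j|\le\delta$ we now construct a disc $\tau_{j,c}$ in $\{g=c\}$ with boundary $\Psi_j(c,-4\eta)$. It has three parts.
\begin{enumerate}
\item[(1)] For $-4\eta\le w\le-3\eps$ take the spheres $\Psi_j\big(c_j+(c-c_j)/\lambda(w),\,w\big)$.
\item[(2)] For $-3\eps\le w\le0$ continue this family by solving
$$\phi_j=w,\qquad(1-\chi_\eps(w))(f-c_j)+\chi_\eps(w)u_j=(c-c_j)/\Lambda$$
on the transversals used to define $\Psi_j$. By (\ref{sub}) and Lemma \ref{discs}(b), this is possible if $\eps$ is small and $\Lambda$ is large.
\item[(3)] Close the last sphere by projecting $D_j$, with a short collar, into the fibre $\{u_j=(c-c_j)/\Lambda\}$.
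\end{enumerate}

The spheres with $w\le-\eta$ lie in the interior of $B$ by Lemma \ref{necks}(b). As $\Lambda\to\infty$, the rest of $\tau_{j,c}$ converges, uniformly in $c$, to the corresponding part of $\tau_{j,c_j}$. That part lies in $B\cup D_j$, since $\rho=1+2w+O(w^2)$ on its spheres. We fix $\Lambda$ so large that all the discs $\tau_{j,c}$ lie in the interior of $W$. We also require that $c_j+\Lambda u_j$ takes all values $|c|\le R+1$ on a small fixed neighborhood of $D_j$ in $Q$. By Lemma \ref{discs}(a), $\tau_{j,c}$ is homotopic, relative to its boundary, to $\sigma_j$ extended by a short collar.

For large $\nu$, project $\tau_{j,c}$ into $\{g_\nu=c\}$, moving the spheres in (1) and (2) within their hypersurfaces $\{\phi_j=w\}$. Since $w$ is real, the new discs lie in $Q$. Next apply Theorem \ref{runge} to $h_\nu$, with an error so small that this compact family of discs can be projected into the fibres once more. We obtain forms $\omega_\nu\in\cS$ with primitives $f_\nu$ such that $f_\nu\to f$ near $B'$, and such that $\{f_\nu=c\}$ contains a disc $\tau_{j,c,\nu}$ converging to $\tau_{j,c}$ uniformly in $c$. For large $\nu$ the map $f_\nu$ takes all values $|c|\le R+\frac12$. Normalizing it at the base point changes it by a constant which tends to zero, so the condition on values in Proposition \ref{dense} holds.

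Suppose that for infinitely many $\nu$ some disc $\sigma^\nu\in\cM$ is admissible for $f_\nu$, with value $c^\nu$, but is not compressible. A subsequence converges to a disc $\sigma\in\cM$ which is admissible for $f$, with value $c=\lim c^\nu$. Take the index $j$ and the homotopy given by Lemma \ref{necks}(c). For large $\nu$ we have $|c^\nu-c_j|<\delta$. Adding short homotopies at both ends, we obtain a homotopy from $\sigma^\nu$ to $\tau_{j,c^\nu,\nu}$. Its boundary spheres lie over the interior of $B'$, and $f_\nu-c^\nu$ tends to zero on them. Hence they can be projected into $\{f_\nu=c^\nu\}$ without changing the two ends. So $\sigma^\nu$ is compressible, a contradiction. Proposition \ref{dense} is proved. \qed

\subsection{Conclusion}

The space $\cS$ is a $G_\delta$ subset of a closed affine subspace of a Fr\'echet space, so it is a Baire space. Fix a complete Riemannian metric on $\wt X$. For each integer $l\ge1$ let $\cM_l$ be the compact family of $l$-Lipschitz discs within distance $l$ of the base point. Let $\cS_l\subset\cS$ consist of the forms for which all admissible discs in $\cM_l$ are compressible and whose primitives take all values $|c|\le l$. By Proposition \ref{dense}, $\cS_l$ is dense.

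The set $\cS_l$ is also open. The condition on values is open because $f$ is a submersion. For the other condition, let $\omega_\nu\to\omega\in\cS_l$, and let $\sigma^\nu\in\cM_l$ be admissible for $\omega_\nu$. A subsequence converges to a disc $\sigma$ which is admissible for $\omega$. This disc is homotopic, relative to its boundary, to a disc $\tau$ in a fibre of $f$. Extend $\tau$ by a short collar to the boundary of $\sigma^\nu$, and project it into the corresponding fibre for $\omega_\nu$. This compresses $\sigma^\nu$ for large $\nu$ in the subsequence, which proves openness.

Every relative homotopy class has a smooth representative, and this lies in some $\cM_l$. Hence for $\omega$ in the residual set $\bigcap_l\cS_l$,
\begin{equation}\label{final}
(\wt X,F_c)\ \text{ is $(n-q)$-connected for every }c\in\C^q .
\end{equation}
For $q=1$ this is Theorem \ref{generic}. Since $\cS\ne\emptyset$ by \cite[Theorem 1]{Maj}, Theorem \ref{main} follows.

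We deduce Corollary \ref{leaves}. Each $F_c$ is nonempty and connected, so it covers a single leaf $L$. The preimage of $L$ in $\wt X$ is $f^{-1}(c+\Gamma)$. Since $f$ is open, this identifies the leaf space with $\C/\Gamma$ and shows that $L$ is dense when $\Gamma$ is. The group of the covering $F_c\to L$ is the stabilizer of $F_c$ in $\pi_1(X)$, which is the kernel of the period homomorphism. Together with (\ref{final}), this gives the assertions on homotopy groups. If $b_1(X)\ge3$, some class has $1$, $i$ and $\sqrt2+i\sqrt3$ among its periods, and these numbers generate a dense subgroup of $\C$.

\section{Linearly independent 1-forms}\label{indep}

For exact forms the argument of Section 2 works with any $q<n$. It strengthens Forstneri\v c's existence theorem for submersions as follows.

\begin{theorem}\label{subm}
Let $1\le q<n$. The following conditions are equivalent.
\begin{enumerate}
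\item[(a)] The bundle $T^*X$ has a trivial complex subbundle of rank $q$.
\item[(b)] There is a surjective holomorphic submersion $f\colon X\to\C^q$ such that $(X,f^{-1}(c))$ is $(n-q)$-connected for every $c\in\C^q$.
\end{enumerate}
The maps in {\rm(b)} form a residual subset of the space of all holomorphic submersions $X\to\C^q$. In particular, every such submersion is a locally uniform limit of surjective submersions with connected fibres.
\end{theorem}

\begin{proof}
Clearly (b) implies (a). If (a) holds, a holomorphic submersion $X\to\C^q$ exists by \cite[Theorem II]{For}. So the space $\cS$ for the zero class is nonempty, and (\ref{final}) holds on a residual subset of it. The primitives descend to $X$. Discs in $X$ lift to $\wt X$ and compressions project back, so (\ref{final}) gives (b). The space of all submersions is $\cS\times\C^q$, and adding a constant does not affect (b).
\end{proof}

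\begin{remark}
By \cite[Theorem I]{For}, condition {\rm(a)} always holds for $q=[\frac{n+1}2]$. So every connected Stein manifold of dimension $n\ge2$ admits a submersion onto $\C^{[(n+1)/2]}$ with connected fibres. The existence problem for $q=n$ is the subject of the recent preprint \cite{Imm}, which is not used here.
\end{remark}

\begin{remark}
The assumption that $q=1$ or that the class is zero entered only through Theorem \ref{runge}. Majcen's result on $q$ independent forms with prescribed periods \cite[Section 3]{Maj} is stated without approximation, and for this reason we make no claim for $q>1$ and nonzero periods.
\end{remark}

\section{Algebraic examples}\label{examples}

The connectivity in Theorems \ref{main} and \ref{subm} is the best possible for all $n$ and $q$.

\begin{proposition}
Let $1\le q<n$, $m=n-q$ and
$$X=\{z\in\C^{m+2}\colon z_1^2+\dots+z_{m+2}^2=1\}\times\C^{q-1}.$$
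Then $X$ is simply connected and admits holomorphic submersions to $\C^q$, but $(X,F)$ is not $(m+1)$-connected for any fibre $F$ of such a submersion.
\end{proposition}

\begin{proof}
The manifold $X$ retracts onto $S^{m+1}$. Its tangent bundle is trivial because $TS^{m+1}\otimes\C$ is, so submersions exist. A fibre $F$ is a Stein manifold of dimension $m$, hence $H_{m+1}(F)=0$. Therefore $H_{m+1}(X)=\mathbb Z$ injects into $H_{m+1}(X,F)$.
\end{proof}

Finally, even in the absence of critical points, the Lefschetz property of the general fibre does not pass to all fibres. Broughton's polynomial $x+x^2y$ on $\C^2$ \cite{Bro} has no critical points. Its fibres over $c\ne0$ are copies of $\C^*$, so they form 1-connected pairs with $\C^2$. Its zero fibre is the disjoint union of $\{x=0\}$ and $\{xy=-1\}$.

\end{document}
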